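\documentclass[twocolumn,amssymb,nobibnotes,aps,prl]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Conservation Laws and Exact Aging Exponents in Hydrodynamic Coarsening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aging in phase separating fluids is treated analytically. For the three-dimensional Lennard-Jones fluid we derive an inequality that forbids exponential decay of the two-time correlation, maximized over separation, as long as stress fluctuations grow at most algebraically. We then obtain the aging exponent $\lambda$ for specific mechanisms. For dilute vapor bubbles $\lambda=3$ in both the viscous and the inertial scaling regimes, and in the former we find the full aging function. For coalescing droplets a center-of-mass sum rule, with scaling hypotheses, gives $\lambda\le5$ for Brownian motion in $d=3$ and $\lambda=(d+2)/2$ for ballistic motion. In $d=1$ we prove the last result, with its amplitude, without any hypothesis.
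\end{abstract}

\maketitle

A system quenched into a two-phase region relaxes ever more slowly as its domains grow \cite{Zannetti,Bray}. In fluids the growth laws have long been known. What flow does to the memory of earlier configurations is much less clear, and present knowledge of it comes almost entirely from simulations.

In this letter we calculate this memory. The quantity of interest is
\begin{equation}
C(\vec r;t,t_w)=\langle\phi(\vec r,t)\phi(\vec 0,t_w)\rangle-\langle\phi\rangle^2,
\end{equation}
where $\phi$ is the conserved order parameter and $t\ge t_w$. Its value at $\vec r=0$ is the autocorrelation $C(t,t_w)$. We also write $\hat C=\max_{\vec r}|C(\vec r;t,t_w)|$. Let $\ell$ and $\ell_w$ be the domain sizes at the two times, and $y=\ell/\ell_w$. When first $t_w$ and then $y$ become large, the usual scaling form is
\begin{equation}\label{scal}
C(\vec r;t,t_w)\simeq y^{-\lambda}g(r/\ell).
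\end{equation}
Thus $\lambda$ can be read from $\hat C$ or, if $g(0)\neq0$, from $C(t,t_w)$.

Fisher and Huse \cite{FH} proposed $d/2\le\lambda\le d$. Yeung, Rao and Desai (YRD) \cite{YRD} showed that $\lambda\ge(d+\beta)/2$ if the structure factor $S(k,t_w)$ varies as $k^\beta$ at small $k$. They found that $\lambda\le d$ fails for conserved dynamics, and left open the problem of an upper bound. For diffusive systems Sire \cite{Sire} argued heuristically for $\lambda=d+\beta$, while Lee and Rutenberg \cite{LR} obtained $\lambda=d$ in the dilute limit.

For fluids, Ahmad {\it et al.} \cite{Ahmad} and Majumder and Das \cite{MD} reported that hydrodynamics makes the decay exponential. The latter explained this by arguing that advection at speed $v$ relaxes $\phi$ at a rate of order $v/w$, with $w$ the interfacial width. Later simulations favor power laws, with $\lambda\simeq4$ for bicontinuous domains and $6.6$ for droplets \cite{Roy19}, and $\lambda\simeq3$ for bubbles \cite{Roy26}. We know of no derivation of an exponent, or of an upper bound on one, for any of these regimes.

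In this work we first bound $\hat C$ from below in the model of Ref.~\cite{MD}. We then treat four mechanisms of growth, $\ell\sim t^\alpha$. These are viscous flow ($\alpha=1$) \cite{Siggia}, inertial flow ($\alpha=2/3$) \cite{Furukawa}, Brownian coalescence ($\alpha=1/3$ in $d=3$) \cite{BS} and ballistic coalescence [$\alpha=2/(d+2)$] \cite{CPY}. Below, $c$, $c'$ and $c_n$ are positive constants, independent of the times and the system size, that may change from line to line.

We use three models. The first consists of unit-mass Lennard-Jones (LJ) particles in a periodic cube of volume $V=L^3$, moving according to $\dot{\vec v}_j=\vec F_j-\zeta(t)\vec v_j$. Here $\zeta=0$ for Newtonian dynamics. A Nos\'e-Hoover friction $\zeta$ is also allowed, provided that its cumulative amplification, $\exp(-\int_s^{s'}\zeta\,dt)$ with $s\le s'$, stays below a constant $\Gamma$. The initial state is homogeneous, with independent Maxwellian velocities and $S(k,0)\ge c$ at small nonzero $k$. We take $\phi(\vec r)$ to be the number of particles in the unit cube centered at $\vec r$.

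The second model describes dilute vapor bubbles in $d=3$, in a liquid of density $\rho$, viscosity $\eta$ and surface tension $\sigma$. Both inertial \cite{Warren,Roy26} and viscous \cite{PSG} growth have been reported for bubbles. Each radius obeys the Rayleigh-Plesset equation \cite{PP}
\begin{equation}\label{RP}
\rho\left(R\ddot R+\tfrac32\dot R^2\right)+4\eta\frac{\dot R}{R}=\Delta p(t)-\frac{2\sigma}{R}.
\end{equation}
A bubble disappears when $R=0$, and none is nucleated. With $M_q=V^{-1}\sum_iR_i^q$, the common pressure difference $\Delta p$ is fixed by the constancy of $M_3$. We set $\ell=M_3/M_2$, which is $3/4$ of the mean chord length.

The third model consists of spherical droplets at a fixed volume fraction, not necessarily small. Droplets that touch merge into one sphere, conserving volume and center of mass. Between mergers they either perform independent Brownian motions, with diffusivities $D_i\propto1/R_i$, or fly freely. In the latter case the initial velocities are independent and Maxwellian, and mergers conserve momentum. The initial state is homogeneous and has a bounded structure factor. In the second and third models, $\phi=1$ inside the spheres and $\phi=0$ outside, and $\ell$ has the same definition.

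We begin with the LJ fluid. The modes $n_k=\sum_je^{-i\vec k\cdot\vec r_j}$ satisfy exactly
\begin{align}
\ddot n_k+\zeta\dot n_k&=-k^2\Pi_k,\label{modes}\\
\Pi_k&=\sum_j\left[(\hat k\cdot\vec v_j)^2+i\hat k\cdot\vec F_j/k\right]e^{-i\vec k\cdot\vec r_j}.\nonumber
\end{align}
The longitudinal stress $\Pi_k$ stays finite as $k\to0$, because the forces conserve momentum. Let $P\ge1$ be such that
\[
V^{-2}\sum_{0<k\le2}\langle|\Pi_k(s)|^2\rangle\le P^2\quad\text{for all }s\le t.
\]
So $P$ bounds the rms fluctuation of the stress, coarse-grained over a particle diameter. We claim that, at any density and temperature, for $t\ge1$, $t_w\le t$ and $L\ge c'P^2t^4$,
\begin{equation}\label{floor}
\hat C\ge c\,(Pt^2)^{-6}.
\end{equation}

To show this, integrate Eq.~(\ref{modes}) twice. For $s\le t$,
\[
|n_k(s)-n_k(0)|\le\Gamma t|\dot n_k(0)|+\Gamma tk^2\int_0^t|\Pi_k|\,ds'.
\]
For $K\le1$ put $w_k=\prod_{a=1}^3\max(0,1-|k_a|/K)$, and define the scalar product
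\[
(X,Y)=V^{-2}\sum_{k\ne0}w_k|\theta_k|^2\,{\rm Re}\langle X_kY_k^*\rangle,
\]
where $\theta_k$ is the form factor of the unit cube. For $K$ small and $KL$ large, the initial state has $\|n(0)\|\ge cK^{3/2}$ and $\|\dot n(0)\|\le c'K^{5/2}$. By the triangle inequality,
\[
\|n(s)-n(0)\|\le c'\left(tK^{5/2}+Pt^2K^2\right).
\]
Choose $K=\kappa/(Pt^2)^2$. For a small enough constant $\kappa$ the right side is below $\|n(0)\|/4$, and hence
\[
(n(t),n(t_w))\ge\left(1-\tfrac12-\tfrac1{16}\right)\|n(0)\|^2\ge cK^3.
\]
The left side is the integral of $C(\vec r;t,t_w)$ against the Fej\'er kernel $V^{-1}\sum_kw_ke^{i\vec k\cdot\vec r}$. This kernel is nonnegative and has unit integral, so Eq.~(\ref{floor}) follows.

Exponential decay of $\hat C$ would therefore require exponentially growing stress fluctuations. This rules out the mechanism of Ref.~\cite{MD}, which would act at every $\vec r$. The idea that conserved initial fluctuations leave an algebraic tail is due to Majumdar, Huse and Lubachevsky \cite{MHL}, who used a scaling argument; Eq.~(\ref{floor}) needs none. The bound vanishes as $t_w\to\infty$ at fixed $y$, however, so it does not give $\lambda$. For that we turn to the other models.

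Consider the bubbles, with the volume fraction taken to zero at fixed $y$. Their motion and mutual overlaps are then negligible. As in Ref.~\cite{LR}, the autocorrelation, normalized to unity at $t=t_w$, becomes the self-overlap
\begin{equation}\label{overlap}
C(t,t_w)=\frac{1}{VM_3}\sum_i\min[R_i(t),R_i(t_w)]^3.
\end{equation}
In the viscous regime the first term of Eq.~(\ref{RP}) drops out. The constraint $\sum_iR_i^2\dot R_i=0$ gives $\Delta p=2\sigma/\ell$, so that $\dot R=u(R/\ell-1)$ with $u=\sigma/2\eta$. This is linear, like the model of Carr and Penrose \cite{CP}, and is solved by
\[
R(t)=A\max[R(t_w)-\tau,0],
\]
where $A=\exp\int_{t_w}^t(u/\ell)\,ds$ and $\tau=\int_{t_w}^t(u/A)\,ds$. Since $A\ge1$, both radii in Eq.~(\ref{overlap}) are at least $R_i(t)/A$. For every size distribution, therefore,
\begin{equation}\label{rate}
C(t,t_w)\ge\exp\left(-3\int_{t_w}^t\frac{u\,ds}{\ell(s)}\right).
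\end{equation}
The relevant rate is thus $u/\ell$ and not $u/w$. For linear growth the right side is a power law.

Suppose now that the radii at $t_w$ are exponentially distributed with mean $b=\ell_w/3$. A fraction $e^{-\tau/b}$ survives until $t$, and the survivors are again exponentially distributed, with mean $Ab$. This is a self-similar state. In it $A=y$, whence $\dot\ell=u$ and $\tau=3b\ln y$. A survivor of radius $ybx$ had radius $b(x+3\ln y)$ at $t_w$, so
\[
C(t,t_w)=\frac1{6y^3}\int_0^\infty\min(yx,\,x+3\ln y)^3e^{-x}dx.
\]
The two arguments cross at $x_0=3\ln y/(y-1)$. Splitting the integral there, and shifting $x$ by $3\ln y$ in the upper part, we find the full aging function
\begin{equation}\label{visc}
C(t,t_w)=1-\frac16\int_{x_0}^{yx_0}x^3e^{-x}dx .
\end{equation}
For large $y$ this behaves as $\frac92y^{-3}(\ln y)^3$. Hence $\lambda=3$, but the instantaneous exponent approaches this value only as $3-3/\ln y$. At $y=2,3,4$, Eq.~(\ref{visc}) equals $0.56$, $0.36$, $0.25$, whereas $e^{-(y-1)/2}$ equals $0.61$, $0.37$, $0.22$. Over a short range an algebraic hydrodynamic decay is easily mistaken for an exponential.

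Next we take the inertial regime, $\eta=0$. Here we assume only single-time scaling: $\ell\propto t^{2/3}$, $\Delta p\le c/\ell$, and $M_q\le c_qM_3\ell^{q-3}$ for all $q\ge0$. Then, for every $q>3$,
\begin{equation}\label{inert}
c\,y^{-3}\le C(t,t_w)\le c_q\,y^{-3+9/q}.
\end{equation}
Again $\lambda=3$, which is the value recently measured for LJ bubbles growing with $\alpha\simeq2/3$ \cite{Roy26}.

For the upper bound, only survivors contribute to Eq.~(\ref{overlap}), so H\"older's inequality gives
\[
M_3C(t,t_w)\le M_0(t)^{1-3/q}M_q(t_w)^{3/q}.
\]
For the lower bound we must show that the survivors were never unusually small. The variable $Z=R^{5/2}$ obeys
\[
\ddot Z=(5/2\rho)R^{1/2}(\Delta p-2\sigma/R).
\]
Suppose that a bubble exists throughout $[s/2,3s/2]$ and has $R(s)\le\delta\ell(s)$. For small $\delta$ we have $\Delta p\le\sigma/R(s)$ on this interval. Thus $\ddot Z\le-(5\sigma/2\rho)R(s)^{-1/2}$ whenever $R\le R(s)$. Follow $Z$ from time $s$, forward or backward, in a direction in which its initial slope is not positive. It keeps decreasing, and reaches zero within a time
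\[
[4\rho R(s)^3/5\sigma]^{1/2}\le c\,\delta^{3/2}s.
\]
For small $\delta$ this is less than $s/2$, a contradiction. So every bubble present at $2t$ had a radius above $\delta\ell_w$ at both $t_w$ and $t$. By H\"older's inequality again, such bubbles have density $M_0(2t)\ge M_3/\ell(2t)^3$. Hence $C(t,t_w)\ge\delta^3y^{-3}/4$.

We now come to the droplets, at finite volume fraction. Write $\phi(\vec r,t)-\phi(\vec r,0)=-\nabla\cdot\vec J(\vec r,t)$, where $\vec J$ is the time-integrated current, including the rearrangements in mergers. Let $G_{ab}(\vec r)=\langle J_a(\vec r,t)J_b(\vec0,t_w)\rangle$. We make two scaling hypotheses. First, $\ell$ follows the growth law quoted above. (For ballistic motion in $d>1$, simulations support that law mainly at high volume fraction \cite{PD2}.) Second, $\ell$ sets the range of correlations, in the sense that for all $n$ and all late $t_w\le t$,
\begin{equation}\label{cluster}
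|G_{ab}(\vec r)|\le c_n\ell^2(1+r/\ell)^{-n}.
\end{equation}
We show that the exponent of $\hat C$ then satisfies
\begin{equation}\label{upper}
\lambda\le\mu\equiv\begin{cases}(d+2)/2&\text{ballistic},\\ 5&\text{Brownian, }d=3.\end{cases}
\end{equation}

The vector $\vec X(t)=\int\vec J\,d^dr$ is the total displacement of the liquid, and mergers do not change it. Consider
\[
I=\int\sum_aG_{aa}\,d^dr=V^{-1}\langle\vec X(t)\cdot\vec X(t_w)\rangle.
\]
For ballistic motion $\vec X$ is proportional to $t$ times the conserved total momentum, whose variance is proportional to $V$. So $I=c\,t\,t_w$ exactly. For Brownian motion $\vec X$ is a martingale, whose variance grows at a rate proportional to $\langle\sum_iR_i^6D_i\rangle$. So $I=c\int_0^{t_w}M_5\,ds$ exactly, independent of $t$, and $M_5\ge M_3\ell^2$ by H\"older's inequality. In both cases the growth law gives
\begin{equation}\label{sum}
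I\ge c\,\ell^{d+2}y^{-\mu}.
\end{equation}
These sum rules are two-time counterparts of Saffman's invariant \cite{Saffman} and of the link between the center of mass and the $k^2$ term of $S(k,t)$ \cite{DeLuca}.

Let $\Delta(\vec r)=-\sum_{ab}\partial_a\partial_bG_{ab}$, which is the correlation of $\phi(\vec r,t)-\phi(\vec r,0)$ with $\phi(\vec0,t_w)-\phi(\vec0,0)$. Take $\Phi=r^2\chi(r/\Lambda)$, with $\chi$ smooth, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Set $\Lambda=\ell y^\delta$ with $\delta>0$. Two integrations by parts and Eq.~(\ref{cluster}) give
\[
\int\Phi\Delta\,d^dr=-2I+O\big(\ell^{d+2}y^{-\delta(n-d)}\big).
\]
If $\delta(n-d)>\mu$ and $y$ is large, this exceeds $I$ in magnitude.

Now $\Delta$ differs from $C(\vec r;t,t_w)$ by three covariances, each containing the initial field. Since $0\le\phi\le1$ and $S(k,0)$ is bounded, the Cauchy-Schwarz inequality limits their contribution to $c(\int\Phi^2)^{1/2}\le c'\Lambda^{2+d/2}$. Also $\int|\Phi|\le c\Lambda^{d+2}$. With Eq.~(\ref{sum}) we obtain
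\[
\hat C\ge c\,y^{-\mu-\delta(d+2)}-c'\Lambda^{-d/2}.
\]
The last term vanishes as $t_w\to\infty$, and $\delta$ is arbitrary. This establishes Eq.~(\ref{upper}).

In the other direction, Eq.~(\ref{cluster}) at $t=t_w$ implies $S(k,t_w)\le c(1+k^2\ell_w^{d+2})$. We adopt the hypothesis of YRD that only wave numbers $k\le c/\ell$ contribute to the two-time function. Their Cauchy-Schwarz argument, valid at any $\vec r$, gives $\hat C^2\le c\int_{k\le c/\ell}S(k,t_w)\,d^dk$, and so $\lambda\ge(d+2)/2$. For ballistic coalescence the two bounds meet:
\begin{equation}\label{ball}
\lambda=\frac{d+2}{2}=\frac1\alpha .
\end{equation}
The decay is as $t_w/t$ in every dimension, and the diffusive rule $\lambda=d+\beta$ does not carry over. For Brownian coalescence we have $5/2\le\lambda\le5$. Under our hypotheses, the value $6.6$ of Ref.~\cite{Roy19} cannot be the asymptotic exponent in Eq.~(\ref{scal}) for that mechanism.

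Finally, we prove Eq.~(\ref{ball}) in $d=1$, where aging was simulated by Paul and Das \cite{PD1}. The proof uses no hypothesis and includes $r=0$. We work with the continuum form of the model \cite{FMP}, a sticky gas of unit initial density and white-noise initial velocity $W'$, where $W$ is a standard two-sided Brownian motion. Its solution is given by
\begin{equation}
h(x,t)=\min_a\left[W(a)+(x-a)^2/2t\right].
\end{equation}
If $a(x,t)$ is the largest minimizer, then $J=x-a=t\,\partial_xh$, and the density is $\phi=1-\partial_xJ$. Thus $C=-G''$, with $G(r)=\langle J(r,t)J(0,t_w)\rangle$. For $\ell=(2t)^{2/3}$, the variable $J/\ell$ has Chernoff's density $f$, that of the minimizer of $W(z)+z^2$. This density is smooth and even \cite{Groen}, with $f(0)\simeq0.758$ \cite{GW} and $-f''(0)/f(0)\simeq3.405$ \cite{BW}.

Our result is that, for $t\ge2t_w$, bounded $r/\ell$ and any $\delta>0$,
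\begin{equation}\label{sticky}
C(r;t,t_w)=-\frac{t_w}{4t}\left[f''(r/\ell)+O(y^{-1/2+\delta})\right].
\end{equation}
In particular $C(t,t_w)\simeq0.65\,y^{-3/2}$.

By Brownian scaling we may set $t=1/2$ and $t_w=s\le1/4$. We first obtain an integrated form of Eq.~(\ref{sticky}). Translation invariance gives
\[
\int_0^rG\,dr'=s\,\langle J(0,t)\,[h(0,s)-h(-r,s)]\rangle.
\]
The difference $h(x,s)-W(x)$ is distributed as $(2s)^{1/3}\min_z[W(z)+z^2]$, which has finite variance. So we may replace $h(\cdot,s)$ by $W$, with a total error $O(s^{4/3})$.

Take $r>0$, the other sign being similar. Let $H$ be the primitive of the indicator of $[-r,0]$, with $H(0)=0$. The derivative of $h(x,t)$ under the variation $W\to W+\epsilon H$ is $H(a(x,t))$. Gaussian integration by parts therefore yields
\[
\langle h(x,t)[W(0)-W(-r)]\rangle=\int H(x-z)f(z)\,dz.
\]
This link between the response and the one-point distribution was found by Bernardeau and Valageas \cite{BV}. Differentiating at $x=0$, we get
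\begin{equation}\label{weak}
E(r)\equiv\int_0^r(G-tsf)\,dr'=O(s^{4/3}),
\end{equation}
uniformly in $r$.

It remains to differentiate Eq.~(\ref{weak}) three times. On a fixed interval $|r|\le r_0$ we use the Landau-Kolmogorov inequality for maximum norms,
\begin{equation}\label{LK}
\|F^{(j)}\|\le c_n\left(\|F\|+\|F\|^{1-j/n}\|F^{(n)}\|^{j/n}\right),\quad j<n.
\end{equation}
Suppose that, for every $n$,
\begin{equation}\label{smooth}
\|G^{(n)}\|\le c_n\quad\text{uniformly in }s\le1/4.
\end{equation}
Then Eqs.~(\ref{weak}) and (\ref{LK}) give $E'''=O(s^{4/3-4/n})$ for all $n>3$. Since $2s=y^{-3/2}$, this is Eq.~(\ref{sticky}). We derive Eq.~(\ref{smooth}) from Galilean invariance, by a local version of the random sweeping argument \cite{Kraichnan}.

For $\Lambda\ge2(r_0+1)$, let $\xi=[W(\Lambda)-W(-\Lambda)]/2\Lambda$ be the mean initial velocity in $[-\Lambda,\Lambda]$. It has a Gaussian density $p$ of variance $1/2\Lambda$. Let $\bar a$ be the point of $[-\Lambda,\Lambda]$ nearest to $a$. The process $B(a)=W(a)-\xi\bar a$ is uncorrelated with $\xi$, hence independent of it. The potential $\tilde W=B+\xi a$ equals $W$ on $[-\Lambda,\Lambda]$. It is also a uniform boost of $B$, so the corresponding currents are related by
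\begin{equation}\label{boost}
\tilde J(x,t')=\xi t'+J_B(x-\xi t',t').
\end{equation}

For $|x|\le\Lambda/2$ and $t'\le1/2$, a minimizer $x+z$ for either $W$ or $\tilde W$ must satisfy
\[
W(x+z)-W(x)+z^2-|\xi z|\le0.
\]
If $|z|>m$, then either $|\xi|>m/2$, or the Brownian increment falls below $-z^2/2\le-(m|z|+m^2)/4$. The latter event has probability at most $2e^{-m^3/8}$. So $|z|>m$ has probability at most $ce^{-c'm^2}$, and all moments of $J$ and $\tilde J$ are uniformly bounded. Moreover $J=\tilde J$ when both minimizers lie in $[-\Lambda,\Lambda]$, which fails with probability at most $ce^{-c'\Lambda^2}$.

Let $\omega$ be a smooth probability density supported in $[-1,1]$, and put
\[
G_\Lambda(r)=\int\omega(x)\langle\tilde J(x+r,t)\tilde J(x,s)\rangle\,dx.
\]
The same expression with $J$ in place of $\tilde J$ equals $G(r)$. Hence $\|G-G_\Lambda\|\le ce^{-c'\Lambda^2}$. Now insert Eq.~(\ref{boost}), and change variables from $(x,\xi)$ to $x_1=x+r-\xi t$ and $x_2=x-\xi s$:
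\begin{align*}
G_\Lambda(r)={}&\int\frac{dx_1dx_2}{t-s}\,\omega(x)\,p(\xi)\\
&\times\big\langle[\xi t+J_B(x_1,t)][\xi s+J_B(x_2,s)]\big\rangle_B .
\end{align*}
Here $\xi=(r-x_1+x_2)/(t-s)$, $x=x_2+\xi s$, and $t-s\ge1/4$. The rough functions $J_B$ no longer depend on $r$, so derivatives act only on $\omega$, $p$ and the explicit factors $\xi$. The ratio $p^{(j)}/p$ is $(2\Lambda)^{j/2}$ times a fixed polynomial in the unit Gaussian $\sqrt{2\Lambda}\,\xi$. Differentiating, returning to $(x,\xi)$ and using the moment bounds, we find $\|G_\Lambda^{(n)}\|\le c_n\Lambda^{n/2}$.

By Eq.~(\ref{LK}), the $j$th derivative of $G_{\Lambda+1}-G_\Lambda$ is then at most $c_je^{-c_j'\Lambda^2}$. Summing over $\Lambda$ in unit steps proves Eq.~(\ref{smooth}), and with it Eq.~(\ref{sticky}).

In conclusion, mass and momentum conservation prevent a phase separating LJ fluid from losing its two-time correlations exponentially fast at all separations, unless its stress fluctuations grow exponentially. For dilute bubbles we found $\lambda=3$ in both hydrodynamic regimes, and the closed form (\ref{visc}) in the viscous one. For coalescing droplets the center-of-mass sum rule supplies an upper bound on $\lambda$. It fixes $\lambda=(d+2)/2$ for ballistic motion, under the stated hypotheses in $d>1$ and unconditionally in $d=1$.

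We have not determined $\lambda$ for bicontinuous domains. There our result is Eq.~(\ref{floor}), which concerns $\hat C$ at finite $t_w$, and the measured value $\lambda\simeq4$ \cite{Roy19} remains to be derived.

\end{document}
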